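# A short proof of the embedding theorem for pseudoconvex domains in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zerhusen proved that a pseudoconvex open set in a Banach space with an unconditional basis is biholomorphic to a closed direct submanifold of a space with an unconditional basis, and likewise for separable $L^p$ spaces, $1<p<\infty$. We give a short proof in which the embedding is the graph of a single series. It rests on textbook facts about pseudoconvex sets in $\mathbb C^d$, and it also covers $p=1$. One further argument gives the full holomorphic domination theorem.

## 1. Introduction

All spaces are complex. An open set $\Omega$ in a Banach space $X$ is *pseudoconvex* if its intersection with every finite-dimensional subspace is pseudoconvex. A subset $M$ of a Banach space $Y$ is a *direct submanifold* if, near each point of $M$, the pair $(Y,M)$ is locally biholomorphic to a Banach space paired with a complemented subspace.

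**Theorem 1 (embedding).** *Let $\Omega\subset X$ be open and pseudoconvex, and suppose that*

*(a) $X$ is a Banach space with an unconditional basis, or*

*(b) $X$ is a separable $L^p$ space, $1\le p<\infty$.*

*Then $\Omega$ is biholomorphic to a closed direct submanifold of a Banach space $Y$, which has an unconditional basis in case (a) and is a separable $L^p$ space in case (b).*

For $p>1$ the space $Y$ in (b) also has an unconditional basis, as every separable $L^p$ space does.

**Theorem 2 (domination).** *Under the same hypotheses, let $u:\Omega\to\mathbb R$ be locally bounded above. There is a holomorphic map $f:\Omega\to V$ with $u\le\|f\|$, where the Banach space $V$ has an unconditional basis in case (a) and is a separable $L^p$ space in case (b).*

### Previous work

Lempert [L2] proved domination and embedding for $X$ with an unconditional basis, without providing such a basis in the target. Zerhusen [Z] proved Theorems 1 and 2, except for $p=1$. He deduces Theorem 1 from Theorem 2, whose proof uses:

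- the Runge theorem of Lempert [L1] and Josefson [J] for arbitrary holomorphic functions on an infinite-dimensional ball;
- Lempert's exhaustions by ball bundles and his approximation theorem for them [L2];
- a reweighting of the homogeneous expansions of vector-valued entire functions;
- a local-to-global principle, applied along nested balls to reach a contradiction.

Patyi later weakened the hypotheses on $X$. He proved holomorphic domination on convex open sets in separable spaces [P1]. For pseudoconvex open sets in separable spaces with the bounded approximation property, he proved plurisubharmonic domination [P2] and holomorphic domination [P3]. These theorems do not assert that the target has an unconditional basis or is an $L^p$ space. The proofs in [P1, P2] avoid the Runge theorem but retain the ball bundles and the nested balls.

### What is new

The contribution is the proof, which uses none of the four ingredients listed above and no result of [L1, L2, J, Z, P1, P2, P3]. It also gives the case $p=1$, which is outside the scope of [Z].

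The idea is as follows. Let $\delta$ be a truncated distance to $\partial\Omega$, and let $\tau_n(x)$ measure the tail of $x$ beyond its $n$-th coordinate. Finite-dimensional theory supplies functions $b_n$, roots of norms of holomorphic maps, that are comparable to $1/\delta$ on the set $U_n$ where $\tau_k\le\delta/4$ for all $k\ge n$. We multiply $b_n$ by the *preceding* tail:
$$a_n=8\,b_n\,\tau_{n-1}.$$
Then $a_n\to0$ uniformly on compact sets, whereas $a_n(x)\ge2$ for the first $n$ with $x\in U_n$. A sum of high powers of the $a_n$ therefore converges in $\Omega$ and blows up at the boundary. This proves Theorem 1 directly. Theorem 2 follows by multiplying the $a_n$ by explicit weighted products of tails.

Several devices are borrowed, and are proved here in the form needed. Embedding by a graph is as in [L2]. Sums and tensor products that preserve the class of the target are used in [Z]. Lemma 4 is the successive approximation method of Gruman and Kiselman [GK]. Lemma 5 uses the classical Hartogs domain argument of Bremermann [B]; see [N] for related approximation results in Banach spaces. Hartogs sets also occur in [L2, Z], and sets similar to our $U_n$ occur in [P2].

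## 2. Preliminaries

### Textbook facts

Let $D\subset\mathbb C^d$ be open and pseudoconvex. We write psh for plurisubharmonic, and $\mathcal O(D)$ for the holomorphic functions on $D$.

**(F1)** If $D\ne\mathbb C^d$, then $-\log\operatorname{dist}(\cdot,\mathbb C^d\setminus D)$ is psh on $D$, for any norm [H, Theorem 2.6.7].

Suppose that $\varphi$ is continuous and psh on $D$, and that $K=\{\varphi\le1\}$ is compact.

**(F2)** Every function holomorphic near $K$ is a uniform limit on $K$ of functions in $\mathcal O(D)$ [H, Theorem 4.3.2].

**(F3)** $K$ is $\mathcal O(D)$-convex [H, Theorem 4.3.4]. Thus for $z\in D\setminus K$, scaling and taking a power gives $\Phi\in\mathcal O(D)$ with $|\Phi|\le1$ on $K$ and $|\Phi(z)|>2$.

A map from $\Omega$ to a Banach space is holomorphic if and only if it is continuous and holomorphic on complex lines [M, §8]. Consequently a map is holomorphic if, on each compact $C\subset\Omega$, it is a uniform limit of maps holomorphic near $C$.

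### The target spaces

In case (a), put $p=1$. Call a space *admissible* if it is the completion of the finitely supported functions on a countable set in a monotone norm, meaning that $|v|\le|w|$ implies $\|v\|\le\|w\|$. The unit vectors form an unconditional basis of such a space. Conversely, $X$ is admissible under the equivalent norm $\sup_{|\theta_i|\le1}\|\sum\theta_ix_ie_i\|$, where $(e_i)$ is its unconditional basis [LT, Vol. I, §1.c]. We use this norm on $X$.

In case (b), call a space *admissible* if it is a separable $L^p$ space. Such a space is finite-dimensional or isomorphic to $\ell^p$ or $L^p[0,1]$, so it has a Schauder basis. Its measure may be taken $\sigma$-finite, by restricting to the union of the supports of a dense sequence.

In both cases $\mathbb C$ and $X$ are admissible, and $X$ has a Schauder basis.

**Lemma 3.** *A finite or countable $\ell^p$-sum of admissible spaces is admissible. If $E$ and $F$ are admissible, there are an admissible $G$ and a bilinear map $\otimes:E\times F\to G$ with $\|v\otimes w\|=\|v\|\,\|w\|$.*

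*Proof.* For sums, take the disjoint union of the index sets or measure spaces. For products, put $(v\otimes w)(i,j)=v(i)w(j)$.

In case (a), give the finitely supported functions $c(i,j)$ the monotone norm
$$\|c\|_G=\big\|\,i\mapsto\|c(i,\cdot)\|_F\,\big\|_E .$$
Let $G$ be the completion, and extend $\otimes$ by continuity.

In case (b), let $G$ be $L^p$ of the product measure. Fubini's theorem gives the norm identity. The space $G$ is separable because the functions $v\otimes w$ span a dense subspace. ∎

Let $\mathcal N$ be the set of functions $\|f\|$ on $\Omega$, where $f$ is a holomorphic map from $\Omega$ to some admissible space. By Lemma 3, $\mathcal N$ is closed under products. Moreover, for finitely or countably many $F_n\in\mathcal N$,
$$\Big(\sum_nF_n^p\Big)^{1/p}\in\mathcal N\quad\text{if }\sum_nF_n^p\text{ converges uniformly on compact subsets of }\Omega. \tag{1}$$
Indeed, if $F_n=\|f_n\|$, the map $(f_1,f_2,\dots)$ into the $\ell^p$-sum is the limit of its finite truncations, uniformly on compact sets.

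Let $\mathcal R$ be the set of functions $a:\Omega\to[0,\infty)$ such that $a^m\in\mathcal N$ for some integer $m\ge1$. Every multiple of $m$ then works too. Hence $\mathcal R$ is closed under products and positive rational powers. It contains the nonnegative constants, and its elements are continuous.

### Distance and tails

Let $\pi_n$ be the projection onto the span $X_n$ of the first $n$ basis vectors, with $\pi_0=0$. If $\dim X<\infty$, put $\pi_n=\mathrm{id}$ for $n\ge\dim X$. Write $\Omega_n=\Omega\cap X_n$. Empty sets are allowed throughout.

Define on $X$
$$\delta(x)=\min\{\operatorname{dist}(x,X\setminus\Omega),\ e^{-\|x\|}\},$$
where the distance to the empty set is $\infty$. Then $\delta$ is $1$-Lipschitz, $\delta\le1$, and $\Omega=\{\delta>0\}$. The set
$$L_n=\{t\in X_n:\delta(t)\ge2^{-n}\}$$
is a compact subset of $\Omega_n$.

On $\Omega_n$, the function $-\log\delta(t)$ is the supremum of $\|t\|$ and the functions $-\log\operatorname{dist}(t,Z\setminus\Omega)$, where $Z\supset X_n$ runs over the finite-dimensional subspaces not contained in $\Omega$. This supremum is continuous, so it is psh by (F1). It follows that $\max\{c,|\ell|\}/\delta$ is psh on $\Omega_n$, or on $\Omega_n\times\mathbb C$, for any constant $c>0$ and any linear form $\ell$.

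For $n\ge0$ and $x\in\Omega$ put
$$\tau_n(x)=\big(2^{-np}+\|x-\pi_nx\|^p\big)^{1/p}.$$
Then $\tau_n\in\mathcal N$ by (1). The $\pi_n$ are uniformly bounded and tend pointwise to the identity, so $\tau_n\to0$ uniformly on compact sets. Hence every compact subset of $\Omega$ lies in one of the increasing sets
$$U_n=\{x\in\Omega:\ \tau_k(x)\le\delta(x)/4\ \text{ for all }k\ge n\}.$$
Since $\tau_0\ge1$, we have $U_0=\emptyset$. Since $\delta$ is $1$-Lipschitz,
$$2^{-n}\le\tfrac34\delta(x)\le\delta(\pi_nx)\le\tfrac54\delta(x)\qquad(x\in U_n). \tag{2}$$
In particular $\pi_nU_n\subset L_n$.

## 3. Two lemmas

The only functions we need to approximate are scalar functions of finitely many coordinates.

**Lemma 4.** *For $n\ge1$ and $h\in\mathcal O(\Omega_n)$, there is $g\in\mathcal O(\Omega)$ with $|g-h\circ\pi_n|\le1$ on $U_n$.*

*Proof.* For $k>n$ consider the compact set
$$K_k=\{t\in L_k:\ \|t-\pi_{k-1}t\|\le\tfrac23\delta(t)\}.$$
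It is the set in $\Omega_k$ where $\max\{2^{-k},\frac32\|t-\pi_{k-1}t\|\}/\delta(t)\le1$. This function is psh, because on $X_k$ the quantity $\|t-\pi_{k-1}t\|$ is the modulus of a linear form. Also $\pi_{k-1}K_k\subset\Omega_{k-1}$, because $\delta(\pi_{k-1}t)\ge\delta(t)/3$ on $K_k$.

Starting with $h_n=h$, we can therefore use (F2) to choose successively $h_k\in\mathcal O(\Omega_k)$ with
$$|h_k-h_{k-1}\circ\pi_{k-1}|\le2^{-k}\quad\text{on }K_k.$$
If $x\in U_{k-1}$, then (2) gives $\pi_kx\in L_k$ and
$$\|\pi_kx-\pi_{k-1}x\|\le\tau_k(x)+\tau_{k-1}(x)\le\tfrac12\delta(x)\le\tfrac23\delta(\pi_kx).$$
So $\pi_kx\in K_k$. Thus $|h_k\circ\pi_k-h_{k-1}\circ\pi_{k-1}|\le2^{-k}$ on $U_{k-1}$.

For each $l\ge n$, the functions $h_k\circ\pi_k$ with $k\ge l$ are therefore holomorphic near $U_l$ and converge uniformly on $U_l$. Their limit $g$ is holomorphic on $\Omega$, and $|g-h\circ\pi_n|\le\sum_{k>n}2^{-k}\le1$ on $U_n$. ∎

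**Lemma 5.** *For each $n\ge1$ there is $b_n\in\mathcal R$ with $1/\delta\le b_n\le30/\delta$ on $U_n$.*

*Proof.* We may assume $U_n\neq\emptyset$. The compact set
$$H=\{(t,\lambda)\in L_n\times\mathbb C:\ |\lambda|\le\delta(t)\}$$
is the set in $\Omega_n\times\mathbb C$ where the psh function $\max\{2^{-n},|\lambda|\}/\delta(t)$ is at most $1$. Fix $t_0\in L_n$. By (F3) there is a holomorphic function
$$\Phi(t,\lambda)=\sum_{m\ge0}c_m(t)\lambda^m\quad\text{on }\Omega_n\times\mathbb C$$
with $|\Phi|\le1$ on $H$ and $|\Phi(t_0,2\delta(t_0))|>2$.

Cauchy's estimates give $|c_m|\le\delta^{-m}$ on $L_n$. For some $m$ we have $|c_m(t_0)|>(4\delta(t_0))^{-m}$, since otherwise $|\Phi(t_0,2\delta(t_0))|\le\sum_{m\ge0}2^{-m}=2$. Here $m\ge1$, because $|c_0(t_0)|\le1$.

The strict inequality persists near $t_0$. Cover $L_n$ by finitely many such neighbourhoods, say $J$ of them, and raise the corresponding coefficients to powers so that their exponents agree. We obtain $h_1,\dots,h_J\in\mathcal O(\Omega_n)$ and a common $m\ge1$, which we may take with $2^m\ge J$, such that
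$$(4\delta)^{-m}\le\max_j|h_j|\le\delta^{-m}\quad\text{on }L_n.$$
By (2),
$$(2/\delta)^m\le\max_j|10^mh_j\circ\pi_n|\le(14/\delta)^m\quad\text{on }U_n.$$
Apply Lemma 4 to each $10^mh_j$. Since $\delta\le1$, the resulting $g_j\in\mathcal O(\Omega)$ satisfy
$$\delta^{-m}\le\max_j|g_j|\le(15/\delta)^m\quad\text{on }U_n.$$
Put $b_n=\big(\sum_j|g_j|^p\big)^{1/(pm)}$. It lies in $\mathcal R$ by (1), and it satisfies the stated bounds because $J^{1/(pm)}\le2$. ∎

## 4. Proof of Theorem 1

For $n\ge1$ let $a_n=8\,b_n\,\tau_{n-1}\in\mathcal R$. On $U_n$ we have $a_n\le240\,\tau_{n-1}/\delta$, so
$$a_n\to0\quad\text{uniformly on compact subsets of }\Omega. \tag{3}$$

For $x\in\Omega$ let $N=N(x)\ge1$ be the least index with $x\in U_N$. Since $x\in U_N\setminus U_{N-1}$, we have $\tau_{N-1}(x)>\delta(x)/4$. Lemma 5 and (2) now give
$$a_{N(x)}(x)\ge2,\qquad\delta(x)\ge2^{-N(x)}. \tag{4}$$

Choose integers $m_n\ge n$ with $a_n^{m_n}\in\mathcal N$. By (3), on each compact set $a_n^{pm_n}\le2^{-n}$ for large $n$. So (1) gives an admissible space $V$ and a holomorphic $f:\Omega\to V$ with
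$$\|f\|=\Big(\sum_{n\ge1}a_n^{pm_n}\Big)^{1/p}.$$
By (4), $\|f(x)\|\ge2^{N(x)}\ge1/\delta(x)$ for every $x\in\Omega$.

Let $M$ be the graph of $f$ in the admissible space $Y=X\oplus_pV$. The biholomorphism $(x,v)\mapsto(x,v-f(x))$ of $\Omega\times V$ carries $M$ onto $\Omega\times\{0\}$. Hence $M$ is a direct submanifold biholomorphic to $\Omega$.

Finally, suppose $(x_i,f(x_i))\to(x,v)$ in $Y$. Then $\delta(x_i)\ge1/\|f(x_i)\|$ stays bounded away from $0$, so $x\in\Omega$ and $v=f(x)$. Thus $M$ is closed. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. We keep $a_n$ and $N(x)$ from Section 4.

For $x\in\Omega$ and $j\ge1$, let $n_j(x)$ be the largest $n\ge0$ with $\tau_n(x)\ge1/j$. It exists because $\tau_0\ge1$ and $\tau_n(x)\to0$. Let $k(x)$ be the least positive integer with $k(x)\ge u(x)$. Give $x$ the label
$$s(x)=\big(N(x),n_1(x),\dots,n_{k(x)}(x)\big).$$
The set $S=\{s(x):x\in\Omega\}$ is countable. For $s=(s_0,\dots,s_k)\in S$ write $|s|=k$ and put
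$$A_s=a_{s_0}\prod_{j=1}^{k}\big(j\,\tau_{s_j}\big)^{2^{-j}}\in\mathcal R.$$
By (4) and the choice of $n_j(x)$, we have $A_{s(x)}(x)\ge2$.

**Claim.** *For each compact $C\subset\Omega$, the set $S_C$ of $s\in S$ such that $A_s>1/2$ somewhere on $C$ is finite.*

*Proof.* The continuous functions $a_n$ and $\tau_n$ tend to $0$ uniformly on $C$, so they have a common bound $Q\ge1$ there. On $C$, any product of some of the factors of $A_s$ is at most
$$P=Q\prod_{j\ge1}(jQ)^{2^{-j}}<\infty.$$
If $s\in S_C$, each factor of $A_s$ must therefore exceed $1/(2P)$ somewhere on $C$. Using the uniform convergence again, we find integers $B_0,B_1,\dots$ with
$$s_j<B_j\qquad(s\in S_C,\ 0\le j\le|s|).$$
In particular, $S_C$ contains only finitely many labels of each length.

Suppose $S_C$ is infinite. Then there are $x_i\in\Omega$ with $s(x_i)\in S_C$ and $k(x_i)\ge i$, so $u(x_i)\to\infty$. By (4), $\delta(x_i)\ge2^{-B_0}$, so $(x_i)$ is bounded. For $i\ge j$ we have $n_j(x_i)<B_j$, and hence
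$$\|x_i-\pi_{B_j}x_i\|\le\tau_{B_j}(x_i)<1/j.$$
Each $\pi_{B_j}$ has finite rank, so $(x_i)$ is totally bounded. A subsequence converges to a point $x$ with $\delta(x)\ge2^{-B_0}$. Then $x\in\Omega$, and $u$ is not bounded above near $x$. This contradiction proves the claim.

Choose distinct integers $m_s\ge|s|$ with $A_s^{m_s}\in\mathcal N$. By the claim, on each compact set $A_s^{pm_s}\le2^{-m_s}$ for all but finitely many $s$, and $\sum_s2^{-m_s}\le1$. So (1) gives a holomorphic map $f$ into an admissible space with
$$\|f(x)\|=\Big(\sum_{s\in S}A_s(x)^{pm_s}\Big)^{1/p}\ge2^{k(x)}\ge u(x)\qquad(x\in\Omega).\qquad∎$$

**Remark.** The proofs use only that $X$ has a Schauder basis and lies, together with $\mathbb C$, in a class satisfying Lemma 3. The class of all separable Banach spaces qualifies, with $\ell^1$-sums and projective tensor products. The same argument therefore also proves the domination theorems of [L2, P2, P3] for every space with a Schauder basis.

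## References

[B] H. J. Bremermann, *On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions*, Math. Ann. 131 (1956), 76–86.

[GK] L. Gruman and C. O. Kiselman, *Le problème de Levi dans les espaces de Banach à base*, C. R. Acad. Sci. Paris 274 (1972), 1296–1299.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[J] B. Josefson, *Approximations of holomorphic functions in certain Banach spaces*, Internat. J. Math. 15 (2004), 467–471.

[L1] L. Lempert, *Approximation of holomorphic functions of infinitely many variables II*, Ann. Inst. Fourier 50 (2000), 423–442.

[L2] L. Lempert, *Plurisubharmonic domination*, J. Amer. Math. Soc. 17 (2004), 361–372.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I, II*, Springer, 1977, 1979.

[M] J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland, 1986.

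[N] Ph. Noverraz, *Approximation of holomorphic or plurisubharmonic functions in certain Banach spaces*, Lecture Notes in Math. 364, Springer, 1974, 178–185.

[P1] I. Patyi, *On holomorphic domination, I*, arXiv:0910.0476.

[P2] I. Patyi, *Plurisubharmonic domination in Banach spaces*, arXiv:1010.3740.

[P3] I. Patyi, *On holomorphic domination, II*, C. R. Math. Acad. Sci. Paris 353 (2015), 501–503.

[Z] A. Zerhusen, *An embedding theorem for pseudoconvex domains in Banach spaces*, arXiv:math/0511095.
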